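# The monogenic hull theorem from Stokes' theorem on a two-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salač proved, using the Penrose transform, that every monogenic function on an open set $U\subset\mathbb H^n$ extends holomorphically to the monogenic hull of $U$. We give a short proof by calculus. The extension is an explicit average over a two-sphere, and its Cauchy–Riemann equations follow from one application of Stokes' theorem. The proof covers every $n$, every open set and the whole hull, and it applies to all quaternionic pluriharmonic functions. We also correct the uniqueness assertion of the original theorem: uniqueness holds exactly on the components of the hull that meet $U$, and other components can occur even when $U$ is connected.

## 1. Introduction

### Setting

Regard $\mathbb H^n$ as a right $\mathbb H$-vector space, with coordinates $x_\ell=x_{\ell0}+x_{\ell1}i+x_{\ell2}j+x_{\ell3}k$. Let $U\subset\mathbb H^n$ be open. A smooth function $\psi:U\to\mathbb H$ is *monogenic* if

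$$
D_\ell\psi:=\frac{\partial\psi}{\partial x_{\ell0}}+i\frac{\partial\psi}{\partial x_{\ell1}}+j\frac{\partial\psi}{\partial x_{\ell2}}+k\frac{\partial\psi}{\partial x_{\ell3}}=0,\qquad \ell=1,\dots,n.
$$

Let $\mathcal R(U)$ be the space of these functions. We identify $\psi=\psi_{0'}+k\psi_{1'}$ with the pair of its components $\psi_{0'},\psi_{1'}:U\to\mathbb C=\mathbb R+\mathbb Ri$.

Write $x_\ell=\alpha_\ell+k\beta_\ell$ with $\alpha_\ell,\beta_\ell\in\mathbb C$. Let $M(x)$ be the $2n\times2$ matrix obtained by stacking the blocks

$$
\begin{pmatrix}\alpha_\ell&-\bar\beta_\ell\\ \beta_\ell&\bar\alpha_\ell\end{pmatrix},\qquad \ell=1,\dots,n.
$$

Every complex $2n\times 2$ matrix $z=(z_{AA'})$ is uniquely of the form $M(x)+iM(y)$ with $x,y\in\mathbb H^n$. We write $z=(x,y)$ and identify $x$ with $(x,0)$. For an open set $V$ of such matrices, $\mathcal R^{\mathbb C}(V)$ is the space of pairs $(F_{0'},F_{1'})$ of holomorphic functions on $V$ satisfying

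$$
\frac{\partial F_{1'}}{\partial z_{A0'}}=\frac{\partial F_{0'}}{\partial z_{A1'}},\qquad A=0,\dots,2n-1. \tag{1}
$$

Let $S$ be the unit sphere in $\operatorname{Im}\mathbb H\cong\mathbb R^3$, with its outward orientation and area form $d\sigma$. The *monogenic hull* of $U$ is

$$
\mathcal H(U)=\{(x,y):\ x+yq\in U\text{ for all }q\in S\}.
$$

It is open because $S$ is compact, and $\mathcal H(U)\cap\mathbb H^n=U$. These are the definitions of [10]. In addition, let $\mathcal H_0(U)$ be the union of the connected components of $\mathcal H(U)$ that meet $U$.

### Results

For a smooth function $u:U\to\mathbb C$, let $du_p$ and $d^2u_p$ be its first and second real differentials at $p$. Define a smooth function $Eu$ on $\mathcal H(U)$ by

$$
\boxed{\;Eu(x,y)=\frac1{4\pi}\int_S\big[\,u(p)+du_p(yq)+i\,du_p(y)\,\big]\,d\sigma(q),\qquad p=x+yq.\;} \tag{2}
$$

Clearly $Eu(x,0)=u(x)$.

**Theorem 1.** *Let $n\ge1$, let $U\subset\mathbb H^n$ be open, and let $\rho:\mathcal R^{\mathbb C}(\mathcal H(U))\to\mathcal R(U)$ be the restriction map.*

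*(a) The map $\rho$ is surjective. A linear right inverse is $\psi\mapsto(E\psi_{0'},E\psi_{1'})$.*

*(b) The kernel of $\rho$ consists of the pairs that vanish on $\mathcal H_0(U)$. Consequently, the restriction $\mathcal R^{\mathbb C}(\mathcal H_0(U))\to\mathcal R(U)$ is always an isomorphism, and $\rho$ is an isomorphism if and only if $\mathcal H(U)=\mathcal H_0(U)$.*

This is Salač's main theorem [10, Theorem 2.1], with one necessary correction. That theorem asserts that $\rho$ is an isomorphism for every open $U$. Its proof is devoted to surjectivity, and injectivity is described as obvious. Injectivity can in fact fail: Section 3 gives, for every $n$, a connected $U$ with $\mathcal H(U)\ne\mathcal H_0(U)$. Thus (a) is the extension statement of [10] with no added hypothesis, and (b) proves the isomorphism statement for every $U$ for which it is true.

We also determine exactly when (2) is holomorphic. A smooth function $u:U\to\mathbb C$ is *quaternionic pluriharmonic* if, at every point of $U$,

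$$
\sum_{a=0}^3 d^2u(ve_a,we_a)=0\qquad\text{for all }v,w\in\mathbb H^n. \tag{3}
$$

Here $e_0,\dots,e_3$ is a real orthonormal basis of $\mathbb H$. The sum is the trace of a bilinear form on $\mathbb H$, so it does not depend on the basis. It is symmetric and real bilinear in $(v,w)$, so by polarization it suffices to check (3) for $v=w$. Thus (3) says that $u$ is harmonic on every affine right quaternionic line.

**Theorem 2.** *For a smooth function $u:U\to\mathbb C$, the function $Eu$ is holomorphic on $\mathcal H(U)$ if and only if $u$ is quaternionic pluriharmonic.*

### Previous work

For general $n$, the only earlier proof of the extension theorem that I know is Salač's [10]. It constructs the twistor space $\widetilde U\subset\mathbb{CP}^{2n+1}$ and identifies the hull with a family of projective lines in $\widetilde U$. It then uses the cohomology of line bundles on $\mathbb{CP}^1$ and a filtered Dolbeault complex to prove the Penrose isomorphism $H^1(\widetilde U,\mathcal O(-3))\cong\mathcal R(U)$. The extension is obtained by integrating a cohomology class over those lines.

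The case $n=1$ belongs to the older theory of harmonic hulls, for which see Aronszajn, Creese and Lipkin [2]. Eastwood and Xu [4] identified the harmonic hull of every connected open subset of $\mathbb R^{2m}$, $m\ge2$, by the twistor method that [10] follows. Complexified integral formulas and holomorphic continuation for the Laplace and Dirac equations were studied by Bureš [3], Ryan [9] and Kolář [7], among others.

Two ingredients below are known. The first is that components of monogenic functions are quaternionic pluriharmonic; see [1] for the notion and [8, §2.2] for a recent account. We reprove this. The second is the shape of (2), which is Kirchhoff's formula for the wave equation, written in imaginary time on the line $x+y\mathbb H$. The passage between harmonic functions and waves is classical [5]. In $\mathbb R^4$, an extension operator of this kind, in general not holomorphic, appears in Kaiser's work [6].

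### What is new

The main contribution is the direct proof, in any number of quaternionic variables, that (2) is holomorphic on the whole hull. We show that each antiholomorphic derivative of the integrand, multiplied by $d\sigma$, is the differential of an explicit one-form on $S$. This replaces the twistor construction and all of its cohomology.

The existence proof uses only the chain rule, differentiation under the integral sign, and Stokes' theorem on $S$. It does not use real analyticity, a Cauchy integral formula, analytic continuation, or any result from the references. Uniqueness uses the identity theorem. The characterization in Theorem 2 and the correction in Theorem 1(b) also go beyond [10].

## 2. Proof of Theorem 1

We write $\partial_v$ for the real directional derivative along $v\in\mathbb H^n$.

**Lemma 3.** *The components of a monogenic function $\psi$ satisfy (3).*

*Proof.* Put $D_v=\sum_a e_a\partial_{ve_a}$. This operator is real linear in $v$. It does not depend on the orthonormal basis, because $D_v\psi$ is the trace of the real bilinear map $(g,h)\mapsto g\,d\psi(vh)$.

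Suppose that $v$ has a unit quaternion $c$ in position $\ell$ and zeros elsewhere. Using the basis $\bar c,\bar ci,\bar cj,\bar ck$, we get $D_v\psi=\bar c\,D_\ell\psi=0$. Such vectors span $\mathbb H^n$ over $\mathbb R$, so $D_v\psi=0$ for all $v$. Since $\bar e_be_a+\bar e_ae_b=2\delta_{ab}$,

$$
0=\Big(\sum_b\bar e_b\partial_{ve_b}\Big)D_v\psi=\sum_a\partial_{ve_a}^2\psi .
$$

The last operator has real coefficients, so it annihilates both components of $\psi$. This is (3) for $v=w$, which suffices. ∎

**Proposition 4.** *If $u$ satisfies (3), then $Eu$ is holomorphic on $\mathcal H(U)$.*

*Proof.* Fix $(x,y)\in\mathcal H(U)$ and $v\in\mathbb H^n$. Let $\partial_v^x$ and $\partial_v^y$ be the derivatives along $v$ in the variables $x$ and $y$. Since $z=M(x)+iM(y)$, the Cauchy–Riemann equations to be proved are

$$
(\partial^x_v+i\partial^y_v)Eu=0 .
$$

With $p=x+yq$, let $K=u(p)+du_p(yq)+i\,du_p(y)$ be the integrand in (2), and abbreviate

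$$
B(g,h)=d^2u_p(yg,vh),\qquad g,h\in\mathbb H .
$$

The chain rule gives

$$
\begin{aligned}
\partial_v^xK&=du_p(v)+B(q,1)+iB(1,1),\\
\partial_v^yK&=2\,du_p(vq)+B(q,q)+iB(1,q)+i\,du_p(v).
\end{aligned}
$$

Hence

$$
(\partial^x_v+i\partial^y_v)K=B(q,1)-B(1,q)+i\big[\,2\,du_p(vq)+B(1,1)+B(q,q)\,\big]. \tag{4}
$$

Define a complex-valued one-form $\omega$ on a neighbourhood of $S$ in $\operatorname{Im}\mathbb H$ by

$$
\omega_q(h)=du_{x+yq}(vh)+i\,du_{x+yq}(vqh),\qquad h\in\operatorname{Im}\mathbb H .
$$

At a point $q\in S$, choose a unit tangent vector $r$ and put $s=qr$. Then $q,r,s$ multiply like $i,j,k$, and $(r,s)$ is a positively oriented orthonormal basis of $T_qS$. Treat $r,s$ as constant vectors, so that $d\omega(r,s)=\partial_r(\omega(s))-\partial_s(\omega(r))$, with derivatives taken in $q$. This gives

$$
\begin{aligned}
d\omega_q(r,s)&=B(r,s)-B(s,r)+i\big[\,du_p(v(rs-sr))+B(r,qs)-B(s,qr)\,\big]\\
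&=B(r,s)-B(s,r)+i\big[\,2\,du_p(vq)-B(r,r)-B(s,s)\,\big].
\end{aligned}\tag{5}
$$

Now apply (3) at $p$, in the basis $1,q,r,s$, to the pairs of vectors $(y,v)$ and $(y,vq)$:

$$
\begin{aligned}
B(1,1)+B(q,q)+B(r,r)+B(s,s)&=0,\\
B(1,q)-B(q,1)+B(r,s)-B(s,r)&=0 .
\end{aligned}
$$

These identities show that the right sides of (4) and (5) are equal. Therefore $(\partial^x_v+i\partial^y_v)K\,d\sigma=d\omega$ on $S$. Since $S$ is compact and has no boundary, differentiation under the integral sign and Stokes' theorem give

$$
(\partial^x_v+i\partial^y_v)Eu=\frac1{4\pi}\int_S d\omega=0 .\qquad∎
$$

*Proof of Theorem 1.* We first match the real and complex equations. We have

$$
\tfrac12D_\ell\psi=(\partial_{\bar\alpha_\ell}+k\partial_{\bar\beta_\ell})(\psi_{0'}+k\psi_{1'})
=(\partial_{\bar\alpha_\ell}\psi_{0'}-\partial_{\beta_\ell}\psi_{1'})+k(\partial_{\alpha_\ell}\psi_{1'}+\partial_{\bar\beta_\ell}\psi_{0'}).
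$$

Let $(\nabla_{AA'})$ be the $2n\times2$ matrix of operators in the variable $x$ whose $\ell$-th block is

$$
\begin{pmatrix}\partial_{\alpha_\ell}&-\partial_{\bar\beta_\ell}\\ \partial_{\beta_\ell}&\partial_{\bar\alpha_\ell}\end{pmatrix}.
$$

Then $\psi$ is monogenic if and only if $\nabla_{A0'}\psi_{1'}=\nabla_{A1'}\psi_{0'}$ for all $A$. Moreover $\nabla_{AA'}z_{CC'}=\delta_{AC}\delta_{A'C'}$, so

$$
\frac{\partial F}{\partial z_{AA'}}=\nabla_{AA'}F\qquad\text{for every holomorphic }F. \tag{6}
$$

In particular, $\rho$ does take values in $\mathcal R(U)$.

(a) Let $\psi\in\mathcal R(U)$ and put $F_{A'}=E\psi_{A'}$. These functions restrict to $\psi_{A'}$ on $U$. They are holomorphic on $\mathcal H(U)$ by Lemma 3 and Proposition 4. The operator $E$ is complex linear, and differentiation under the integral in (2) shows that it commutes with derivatives in $x$. By (6),

$$
\frac{\partial F_{1'}}{\partial z_{A0'}}-\frac{\partial F_{0'}}{\partial z_{A1'}}=E\big(\nabla_{A0'}\psi_{1'}-\nabla_{A1'}\psi_{0'}\big)=0
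$$

on all of $\mathcal H(U)$. This is (1).

(b) If a holomorphic function on $\mathcal H_0(U)$ vanishes on $U$, then by (6) so do all its complex derivatives. By the identity theorem it vanishes on $\mathcal H_0(U)$. This identifies the kernel of $\rho$. Together with (a), it shows that $\mathcal R^{\mathbb C}(\mathcal H_0(U))\to\mathcal R(U)$ is bijective.

Finally, suppose that a component of $\mathcal H(U)$ misses $U$. The pair equal to $(1,0)$ on that component and to $(0,0)$ elsewhere is then a nonzero element of $\ker\rho$. ∎

This completes the proof of the main theorem. Nothing below is needed for it.

## 3. The correction to uniqueness is necessary

**Proposition 5.** *For every $n\geq1$, the connected open set $U=(\mathbb H\setminus\mathbb R)\times\mathbb H^{n-1}$ satisfies $\mathcal H(U)\ne\mathcal H_0(U)$. Hence $\rho$ is not injective for this $U$.*

*Proof.* For $(x,y)\in\mathcal H(U)$, the map

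$$
S\to S,\qquad q\mapsto\frac{\operatorname{Im}(x_1+y_1q)}{|\operatorname{Im}(x_1+y_1q)|},
$$

is well defined and depends continuously on $(x,y)$. Its degree is therefore constant on each component of $\mathcal H(U)$. When $y=0$ the map is constant, so the degree is $0$ on $\mathcal H_0(U)$. The point given by $x=0$ and $y=(1,0,\dots,0)$ lies in $\mathcal H(U)$. There the map is the identity, which has degree $1$. ∎

For $n=1$ the example can also be checked by linear algebra. We have $\det z=|x|^2-|y|^2+2i\operatorname{Re}(\bar xy)$, which vanishes exactly when $0\in x+yS$. Hence $\mathcal H(\mathbb H\setminus\mathbb R)$ is the set of $2\times2$ matrices with no real eigenvalue. On this set, the number of eigenvalues in the upper half-plane, counted with multiplicity, is locally constant. It equals $1$ on $U$ and $2$ at $i\cdot\mathrm{Id}$.

The issue does not arise in [4], where the harmonic hull is defined as a connected component. It also does not arise if $U$ is star-shaped about a point $a$, since $\mathcal H(U)$ is then star-shaped about $(a,0)$.

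## 4. Proof of Theorem 2

One implication is Proposition 4. For the other, suppose that $Eu$ is holomorphic, and fix $x\in U$ and $v\in\mathbb H^n$. Put $f(t)=Eu(x,tv)$ for small real $t$. The Cauchy–Riemann equations give $(\partial^y_v)^2Eu=-(\partial^x_v)^2Eu$, so

$$
f''(0)=-d^2u_x(v,v).
$$

On the other hand, the real coordinates $q_1,q_2,q_3$ of $q$ have mean $0$ on $S$, and $q_aq_b$ has mean $\delta_{ab}/3$. Differentiating (2) twice therefore gives

$$
f''(0)=\frac1{4\pi}\int_S\big[\,3\,d^2u_x(vq,vq)+2i\,d^2u_x(vq,v)\,\big]\,d\sigma=\sum_{e\in\{i,j,k\}}d^2u_x(ve,ve).
$$

Comparing the two expressions gives (3) for $v=w$, and hence in general. ∎

For $n=1$, condition (3) is Laplace's equation, and $x+yS$ is the set of real points of the complex null cone with vertex $(x,y)$. Proposition 4 therefore also gives an elementary proof of the extension statement in the four-dimensional case of the harmonic hull theorem of [4].
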